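\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{bigtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\sub}{\subseteq}
\newcommand{\CM}{\mathcal M}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\dom}{dom}

\title[A short proof that interpretable groups are definable]
{A short proof that groups interpretable in o-minimal structures are definable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eleftheriou, Peterzil and Ramakrishnan
that a group interpretable in an o-minimal structure is definably isomorphic to
a definable group. The proof uses only the Monotonicity and Cell Decomposition
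Theorems and the resulting notion of dimension. We also give a short proof of
their theorem that a definable group embeds, as a set, in a product of
group-intervals.
\end{abstract}

\maketitle

\section{Introduction}

An o-minimal expansion of an ordered group eliminates imaginaries, once a nonzero
element is named, for a simple reason. One can select a point in any interval,
and therefore, one coordinate at a time, in any class of a definable equivalence
relation. Without a group there may be no way to select a point between two given
ones, and quotients can then be really new objects. Johnson \cite{Jo} constructed
an o-minimal structure with a definable quotient that is not in definable
bijection with any definable set, whatever parameters are allowed. This note is
about the fact that a quotient which carries a group is never of that kind.

Throughout, $\CM=\langle M,<,\ldots\rangle$ is any densely ordered o-minimal
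structure, and ``definable'' allows parameters.

\begin{defn}
Let $E$ be a definable equivalence relation on a definable set $X\sub M^k$. A
group with universe $X/E$ is \emph{interpretable} if the graph of its
multiplication pulls back to a definable subset of $X^3$. Maps to and from $X/E$
are called \emph{definable} in the same sense.
\end{defn}

\subsection{Groups in o-minimal structures}

The theory of definable groups starts from Pillay's group topology \cite{Pi}.
Edmundo \cite{Ed} showed that quotients of definable groups are again definable.
The general result is the main theorem of Eleftheriou, Peterzil and Ramakrishnan
\cite[Theorem 1]{EPR}.

\begin{bigtheorem}\label{main}
If $G=X/E$ is a group interpretable in $\CM$, then there is a definable injection
$G\to M\times X$. In particular, $G$ is definably isomorphic to a definable group.
\end{bigtheorem}

The proof in \cite{EPR}, which is the only earlier one we know of, is long. It
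uses the Marker--Steinhorn and Trichotomy Theorems to develop a pregeometry of
short intervals and a theorem on functions on long intervals. It then eliminates
one-dimensional quotients, topologizes $G$, and treats the definably compact,
abelian and definably simple cases separately. Our proof needs none of these
steps and treats all groups at once. It is contained in Sections
\ref{prelim}--\ref{groups}.

\subsection{Group-intervals}

A group-interval is, roughly, an interval in an ordered abelian group with the
partial addition it inherits (see Definition \ref{gpint}). The second structural
result of \cite{EPR}, Theorem 3 there, also has a short proof.

\begin{bigtheorem}\label{second}
An infinite group interpretable in $\CM$ admits a definable injection into a
finite product of group-intervals. It also admits a definable injection, as a
set, into a finite product of one-dimensional definable groups.
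\end{bigtheorem}

The word ``infinite'' is there only because $\CM$ may have no group-intervals at
all. Once Theorem \ref{main} is known, we may use three older results on definable
groups and nontrivial points, stated in Fact \ref{classical}. They play no part in
Theorem \ref{main}. The theorem on long intervals, \cite[Theorem 2]{EPR}, is
neither used nor reproved here.

\subsection{}
Here is the idea of the proof of Theorem \ref{main}. Let $N$ be a small model and
let $g\in G$ be generic over $N$. We show that $\dcl(Ng)\cap M$ is again a model.
The class $g$ then has a representative definable over $Ng$, and finitely many
translations reduce all of $G$ to this case.

The task is to find a point of $\dcl(Ng)$ in an interval with an endpoint
$a\in\dcl(Ng)\setminus N$. Write $g=hg'$, where $h$ is a sufficiently generic
element of $G(N)$. Then $a$ depends on both factors. Its dependence on a
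coordinate $c$ of a representative of $h$ gives an $Ng$-definable homeomorphism
between neighborhoods of $c$ and $a$. This moves the problem to the point
$c\in N$. Since $a$ depends on a coordinate of $g'$ as well, we get a function of
two variables, and from it a substitute for $t\mapsto t/2$ near $c$. We have no
control over the parameters of this substitute, but $c$ lies in the model $N$, so
they can be moved into $N$.

The closest earlier argument is Edmundo's proof that quotients of definable groups
are definable (\cite{Ed}; see Section 2 of the preprint version). He too moves an
endpoint into an interval by a small translation, on a large subset of the group,
and concludes with Pillay's covering by finitely many translates
\cite[Lemma 2.4]{Pi}. He selects the translation in a neighborhood of the identity
with definable choice, which requires the group topology and the Trichotomy
Theorem. What is new here is Lemma \ref{key}, which does without both and so
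applies directly to interpretable groups.

For Theorem \ref{second} we follow \cite{EPR} in reducing to curves in $G$. We
then translate the germs of a curve to the identity. If they vary, the curve is
parametrized by points near the identity. If they do not, it is a piece of a coset
of a local subgroup. Differences of points on a curve were used in a similar
spirit by Peterzil and Steinhorn \cite{PSte}.

\medskip
{\bf On the structure of the paper:} Section \ref{prelim} recalls dimension, and
Section \ref{points} constructs the substitute for halving. Theorem \ref{main} is
proved in Section \ref{groups} and Theorem \ref{second} in Section
\ref{intervals}.

\section{Model theoretic preliminaries}\label{prelim}

If $M$ has endpoints, it injects definably into the square of the open interval
between them, so we may delete them. The conclusions of both theorems are
first-order conditions on the parameters of finitely many formulas, so we may also
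assume that $\CM$ is sufficiently saturated and homogeneous.

The letters $A,B,C$ denote small subsets of $\CM^{eq}$, and $\dcl$ is taken in
$\CM^{eq}$. A tuple is \emph{real} if its entries lie in $M$. For every $A$, the
relation $a\in\dcl(Ab_1\ldots b_r)$ is a pregeometry on $M$, and $\dim(x/A)$ is
the rank of a real tuple $x$ in it. See \cite{vdD} for the basics of o-minimality.

\begin{fact}\label{mono}
Let $F$ be an $A$-definable partial function from $M^r$ to $M$, defined at a point
$p$ with $\dim(p/A)=r$. Assume that $F(p)\notin\dcl(A\cup\{p_j:j\neq i\})$ for
every $i$. Then on some open box around $p$ the function $F$ is continuous and, in
each variable, either strictly increasing or strictly decreasing.
\end{fact}

\begin{proof}
Fix all coordinates except the $i$-th. By the Monotonicity Theorem the resulting
function is constant or strictly monotone near $p_i$. It takes only finitely many
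values at points where it is locally constant, so the assumption on $F(p)$
excludes the first case. Being locally increasing (or decreasing) in the $i$-th
variable is an $A$-definable property of $p$, so it holds on a box around $p$.
Continuity near $p$ follows from cell decomposition.
\end{proof}

Dimension extends to imaginaries as in \cite{Ga}. For a finite tuple $e$ from
$\CM^{eq}$, choose a real tuple $x$ with $e\in\dcl(x)$ and put
\[
\dim(e/A)=\dim(x/A)-\dim(x/Ae).
\]
Lengthening $x$ to $xx'$ adds $\dim(x'/Ax)$ to both terms, so the choice of $x$
does not matter. Tuples which are interdefinable over $A$ have the same dimension
over $A$.

\begin{fact}\label{dim}\leavevmode
\begin{enumerate}
\item $\dim(ee'/A)=\dim(e/Ae')+\dim(e'/A)$. In particular, if
$\dim(e/Ae')=\dim(e/A)$ then $\dim(e'/Ae)=\dim(e'/A)$.
\item If $A\sub B$ then $\dim(e/B)\leq\dim(e/A)$, and equality holds for some
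conjugate of $e$ over $A$.
\end{enumerate}
\end{fact}

\begin{proof}
For (1), compute all three terms with the same $x$. Statement (2) is standard for
real tuples. In general, conjugating $x$ over $Ae$, we may assume that
$\dim(x/Be)=\dim(x/Ae)$, and the inequality follows. If instead we conjugate $xe$
over $A$ so that $\dim(x/B)=\dim(x/A)$, we get the reverse inequality.
\end{proof}

\section{Nontrivial points and contractions}\label{points}

\begin{defn}
A point $c\in M$ is \emph{nontrivial} \cite{PS} if, for some open interval
$I\ni c$, there is a definable continuous map $I\times I\to M$ which is strictly
monotone in each variable.

A \emph{contraction at $c$} is a definable function $s$ on an open interval
$I\ni c$ such that $s(t)$ lies strictly between $c$ and $t$ for all
$t\in I\setminus\{c\}$.

Three elements of $M$ form a \emph{triangle over $C$} if any two of them are
independent over $C$ and define the third over $C$.
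\end{defn}

\begin{lemma}\label{triangle}
If $a,c,d$ form a triangle over $C$, then each of them is nontrivial and admits a
contraction.
\end{lemma}

\begin{proof}
By symmetry we need only consider $c$. Write $c=F(a,d)$ with $F$ definable over
$C$. Fact \ref{mono} applies to $F$ at $(a,d)$, so $\alpha=F(-,d)$ and
$\beta=F(a,-)$ are monotone homeomorphisms from intervals around $a$ and $d$ onto
intervals around $c$. For $u,v$ in a small open interval $I\ni c$, put
\[
u*v=F(\alpha^{-1}(u),\beta^{-1}(v)).
\]
This operation is continuous and strictly increasing in each variable, so $c$ is
nontrivial. Moreover $u*c=c*u=u$. Hence $u\mapsto u*u$ is a continuous, strictly
increasing map which fixes $c$, with $u*u>u$ for $u>c$ and $u*u<u$ for $u<c$. Its
inverse is a contraction at $c$.
\end{proof}

\begin{lemma}\label{pick}
Let $N\prec\CM$ and $N\sub A$, and assume that $c\in N$ admits a contraction. If an
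$A$-definable set $Z\sub M$ contains an open interval with endpoint $c$, then $Z$
meets $\dcl(A)$.
\end{lemma}

\begin{proof}
That a given formula defines a contraction at $c$, for some value of its
parameters, is a first-order statement about $c$. So there is an $N$-definable
contraction $s$ at $c$. Say $(c,b)\sub Z$ with $b>c$, the other side being
symmetric. By o-minimality we may take $b\in\dcl(A)\cup\{+\infty\}$. The domain of
$s$ contains some $b'\in N$ with $b'>c$. Then $s(\min(b,b'))$ lies in
$(c,b)\cap\dcl(A)$.
\end{proof}

\section{Interpretable groups}\label{groups}

Let $G=X/E$ be an interpretable group, with $X\sub M^k$ and quotient map
$\pi:X\to G$. Naming parameters, we assume that these data are
$\emptyset$-definable. Let $n=\max\{\dim(g/\emptyset):g\in G\}$, and call $g\in G$
\emph{generic over $A$} if $\dim(g/A)=n$. By Fact \ref{dim} there are generic
elements over every $A$. If $g$ is generic over $A$, so is its product with any
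element of $G\cap\dcl(A)$.

Fix a small $\omega$-saturated $N\prec\CM$.

\subsection{The definable closure of a generic element}

\begin{lemma}\label{key}
Let $g\in G$ be generic over $N$ and let $a\in M\cap\dcl(Ng)$, $a\notin N$. Then
$a$ is nontrivial, and $a=\varphi(c)$ for some $c$ and $\varphi$ such that:
\begin{enumerate}
\item $c\in N$ and $c$ admits a contraction;
\item $\varphi$ is an $Ng$-definable function which is continuous and strictly
monotone near $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a finite $A\sub N$ with $a\in\dcl(Ag)$. Since $N$ is $\omega$-saturated,
there is $x\in X\cap N^k$ such that $h=\pi(x)$ is generic over $A$. Put
$g'=h^{-1}g$.

We first check that $a\notin\dcl(Ag')$. The pairs $(g,g')$ and $(g,h)$ are
interdefinable, so
\[
\dim(gg'/A)=\dim(g/Ah)+\dim(h/A)=2n,
\]
and therefore $\dim(g/Ag')\geq n$. But $a\in\dcl(Ag')$ would give
\[
\dim(g/Ag')\leq\dim(g/Aa)=\dim(g/A)-\dim(a/A)=n-1.
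\]

On the other hand $a\in\dcl(Ag'x)$, because $g=\pi(x)g'$. Let $i\geq1$ be least
with $a\in\dcl(Ag'x_1\ldots x_i)$, and put $c=x_i$ and $B=Ax_1\ldots x_{i-1}$.
Then $Bc\sub N$ and
\[
a\in\dcl(Bg'c)\setminus\dcl(Bg').
\]
Thus $c\notin\dcl(Bg')$, and $a=\varphi(c)$ for a $Bg'$-definable function
$\varphi$. Since $g'\in\dcl(Ng)$, Fact \ref{mono} gives (2).

Now we do the same with the other factor. By Fact \ref{dim}(2), choose $y\in X$
with $\pi(y)=g'$ and $\dim(y/Bg'a)=\dim(y/Bg')$. By Fact \ref{dim}(1),
$a\notin\dcl(By)$. Also $a\in\dcl(Bcy)$, while $a\notin\dcl(Bc)$ because
$a\notin N$. Let $j\geq1$ be least with $a\in\dcl(Bcy_1\ldots y_j)$, and put
$d=y_j$ and $C=By_1\ldots y_{j-1}$. Then
\[
a\in\dcl(Ccd),\qquad a\notin\dcl(Cc),\qquad a\notin\dcl(Cd).
\]
By exchange, $a,c,d$ form a triangle over $C$. Lemma \ref{triangle} shows that $a$
is nontrivial and that $c$ admits a contraction.
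\end{proof}

\begin{prop}\label{model}
If $g\in G$ is generic over $N$, then every nonempty $Ng$-definable set
$Y\sub M^r$ has a point in $\dcl(Ng)$.
\end{prop}

\begin{proof}
Choosing one coordinate at a time, we may assume that $r=1$. If all boundary
points of $Y$ lie in $N$, then $Y$ is $N$-definable and has a point in $N$.
Otherwise let $a\notin N$ be a boundary point, so that $a\in\dcl(Ng)$. If $a\in Y$
we are done. If not, $Y$ contains an open interval with endpoint $a$. Take $c$ and
$\varphi$ from Lemma \ref{key}. The $Ng$-definable set $\varphi^{-1}(Y)$ contains
an open interval with endpoint $c$, so by Lemma \ref{pick} it has a point
$t\in\dcl(Ng)$. Then $\varphi(t)\in Y\cap\dcl(Ng)$.
\end{proof}

\subsection{From generic elements to the whole group}

\begin{proof}[Proof of Theorem \ref{main}]
Call a partial map $\sigma$ from $G$ to $X$ a \emph{section} if $\pi(\sigma(g))=g$
for all $g\in\dom\sigma$. Applying Proposition \ref{model} to $\pi^{-1}(g)$, we
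see that every $g$ which is generic over $N$ lies in the domain of an
$N$-definable section.

Choose $h_0,\ldots,h_n\in G$ with $h_i$ generic over $C_i=Nh_0\ldots h_{i-1}$, and
let $g\in G$ be arbitrary. The $n+2$ numbers $\dim(g/C_i)$, $0\leq i\leq n+1$, form
a non-increasing sequence in $\{0,\ldots,n\}$. So $\dim(g/C_ih_i)=\dim(g/C_i)$ for
some $i\leq n$. By Fact \ref{dim}(1), $h_i$ is generic over $C_ig$. Hence $h_ig$
is generic over $N$.

Thus the sets $h_i^{-1}\dom\sigma$, for $i\leq n$ and $\sigma$ an $N$-definable
section, cover $G$. By compactness finitely many sections suffice. We patch them
into a single section $\sigma$, so that $G=\bigcup_{i\leq n}h_i^{-1}\dom\sigma$.
Fix distinct $m_0,\ldots,m_n\in M$. The map
\[
g\mapsto(m_i,\sigma(h_ig)),\qquad i\text{ least with }h_ig\in\dom\sigma,
\]
is a definable injection of $G$ into $M\times X$. Transporting the multiplication
to its image gives the required definable group.
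\end{proof}

\section{Group-intervals}\label{intervals}

We turn to Theorem \ref{second}. By Theorem \ref{main} we may assume that
$G\sub M^k$ is an infinite definable group. Let $n=\dim G\geq1$.

\subsection{Definitions and basic properties}

\begin{defn}\label{gpint}
A \emph{positive group-interval} is an open interval $(0,b)$ of $M$ with a
definable continuous partial operation $+$ such that:
\begin{enumerate}
\item $+$ is commutative and associative, each side of these laws being defined
whenever the other is;
\item for every $x$, the map $y\mapsto x+y$ has a domain of the form $(0,r(x))$ and
is an increasing bijection onto $(x,b)$.
\end{enumerate}
Here $0$ is only a name for the left endpoint, and either endpoint may be
infinite. \emph{Negative group-intervals} are defined by reversing the order, and
a \emph{group-interval} is one of either kind. A definable set is \emph{short} if
it injects definably into a finite product of group-intervals.
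\end{defn}

These are generalized group-intervals in the terminology of \cite{EPR}. Subsets
and finite products of short sets are short. As soon as one group-interval exists,
finite sets and finite unions of short sets are short too: pad with constant
coordinates, and use points of that interval as labels.

\begin{fact}\label{classical}\leavevmode
\begin{enumerate}
\item \textup{(Pillay \cite{Pi})} $G$ has a Hausdorff group topology in which it is
covered by finitely many definable open sets, each definably homeomorphic to an
open subset of $M^n$.
\item \textup{(Edmundo \cite[7.2]{Ed})} Every definable family of nonempty subsets
of $G$ has a definable choice function.
\item \textup{(Peterzil--Starchenko \cite[Theorem 1.1]{PS})} Every nontrivial point
lies in an infinite convex type-definable subset of $M$ which is a divisible
ordered abelian group under a relatively definable operation.
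\end{enumerate}
\end{fact}

We name parameters for the charts in (1). By (1) and the Monotonicity Theorem, if
$\gamma$ is an $A$-definable injection from a subset of $M$ into $G$, then its
domain splits into finitely many $A$-definable points and open intervals, on each
of which $\gamma$ is a homeomorphism onto its image. In (3) we may take the given
point as the zero of the group. Restricting the addition, we find group-intervals
immediately to its left and right, so the point has a short neighborhood.

The next lemma is known; compare \cite[Lemma 1.28]{PPS} and \cite{Ed}.

\begin{lemma}\label{nbhd}
The identity of $G$ has a short open neighborhood $U$.
\end{lemma}

\begin{proof}
Let $N$ be as in Section \ref{groups} and let $g$ be generic over $N$. The $n$
coordinates of $g$ in a chart are independent over $N$, so they are nontrivial by
Lemma \ref{key}. Thus group-intervals exist, and $g$ has a short open
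neighborhood. Translate it to the identity.
\end{proof}

\subsection{One dimensional subsets of definable groups}

\begin{lemma}\label{arc}
Let $P$ be an interval of $M$ which has a least element and no greatest one.
Identify $P$ with a subset of $G$ by a definable homeomorphism taking the least
element to the identity, and write $P=[1,b)$. Assume:
\begin{enumerate}
\item[$(*)$] for all $y,z\in P$, left multiplication by $zy^{-1}$ maps some
nonempty interval $[y,y')$ of $P$ increasingly onto an interval $[z,z')$ of $P$.
\end{enumerate}
Then $(1,b)$ is a positive group-interval.
\end{lemma}

\begin{proof}
\emph{Step 1. For $x\in(1,b)$, the map $\lambda(z)=x^{-1}z$ sends $[x,b)$
increasingly onto an interval $[1,r(x))$ of $P$, and $\lambda(z)<z$ on $[x,b)$.}

Let $c\leq b$ be the supremum of those $c'$ for which $\lambda$ maps $[x,c')$
increasingly onto an interval of the form $[1,d')$. By $(*)$ we have $c>x$, and
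$\lambda$ maps $[x,c)$ increasingly onto some $[1,d)$. Now $\lambda$ is
continuous, has no fixed point, and satisfies $\lambda(x)<x$. So $\lambda(z)<z$ on
$[x,c)$, and $d\leq c$. If $c<b$, then $c,d\in P$, and $x^{-1}c=d$ by continuity.
Applying $(*)$ to $c$ and $d$ then contradicts the choice of $c$. Hence $c=b$.

\emph{Step 2. The elements of $P$ commute.}

Let $c\in(1,b)$. By Step 1, $z\mapsto z^{-1}c$ maps $[1,c]$ continuously into $P$.
It interchanges $1$ and $c$, so it has a fixed point. Thus $c$ has a square root
in $(1,c)$. Iterating, we find infinitely many roots of $c$ in $P$, and they all
lie in the centralizer $H$ of $c$. By o-minimality, $H$ contains a nonempty
interval $[y,y')$ of $P$. By $(*)$, for every $z\in H\cap P$ it then contains some
$[z,z')$ with $z'>z$. The definable set $H\cap P$ is also closed in $P$ and
contains $1$, so it is all of $P$.

\emph{Step 3.} For $x,y\in(1,b)$, put $x+y=xy$ if $xy\in P$ and $xy>x$, and leave
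$x+y$ undefined otherwise. This operation is continuous, and Step 1 gives
condition (2) of Definition \ref{gpint}. If $x+y$ is defined, then
$y=x^{-1}(xy)<xy=yx$, so $y+x$ is defined and equals $x+y$. If $w=(x+y)+z$ is
defined, then $x<xy<w$. Multiplying by $x^{-1}$ gives $y<yz$ in $P$, so $y+z$ is
defined and $x+(y+z)=w$. The converse follows by commutativity.
\end{proof}

\begin{prop}\label{curves}
If a definable set $I\sub M$ injects definably into $G$, then $I$ is short.
\end{prop}

\begin{proof}
We may assume that $I$ is an open interval and that $\gamma:I\to G$ is a definable
homeomorphism onto its image. Take a small model $N$ over which $\gamma$ and the
set $U$ of Lemma \ref{nbhd} are defined. By compactness it suffices to put each
$t\in I\setminus N$ in an $N$-definable short set. Every $N$-definable open
interval around $t$ meets $N$. Reversing the order if necessary, we may assume
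that every such interval has a point of $N$ to the left of $t$.

Choose $s>t$ such that $(t,s]$ misses $\dcl(Nt)$. An $Nt$-definable subset of $M$
contains $s$ if and only if it contains some interval $(t,t')$ with $t'>t$. In
particular $u=\gamma(t)^{-1}\gamma(s)$ lies in $U\setminus\{1\}$. Moreover
$\dim(tu/N)=\dim(ts/N)=2$.

\medskip
\noindent{\bf Case 1.} $t\in\dcl(Nu)$.

Then $t$ lies in the image of an $N$-definable partial function from $U$ to $M$.
By Fact \ref{classical}(2) this image injects definably into $U$, so it is short.

\medskip
\noindent{\bf Case 2.} $t\notin\dcl(Nu)$.

Then $\dim(u/N)=1$, so $u$ is interdefinable over $N$ with one of its coordinates.
Hence $u$ lies in the image of an $N$-definable continuous injection
$\eta:(r_1,r_2)\to G\setminus\{1\}$. For $y\in I$ consider the partial injective
function
\[
\theta_y(v)=\eta^{-1}\bigl(\gamma(y)^{-1}\gamma(v)\bigr).
\]
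Since $\theta_t$ is defined at $s$, it is defined, continuous and strictly
monotone on some interval $(t,t')$. Its limit at $t$ is $r_1$ or $r_2$, because
$\eta$ would send any other limit to $1$. So one of the following holds for $y=t$:
\begin{enumerate}
\item[(a)] $\theta_y$ is an increasing bijection from some $(y,y')$ onto some
$(r_1,r')$;
\item[(b)] $\theta_y$ is a decreasing bijection from some $(y,y')$ onto some
$(r',r_2)$.
\end{enumerate}
Both are $N$-definable conditions on $y$. The one which holds at $t$ therefore
holds throughout an $N$-definable interval $P=[t_0,b)\sub I$ with $t_0<t<b$.

For $y,z\in P$, the map $\theta_z^{-1}\circ\theta_y$ sends some $(y,y')$
increasingly onto some $(z,z')$. If it sends $v$ to $w$, then
$\gamma(w)=\gamma(z)\gamma(y)^{-1}\gamma(v)$. So $(*)$ holds when $P$ is embedded
in $G$ by $v\mapsto\gamma(t_0)^{-1}\gamma(v)$. By Lemma \ref{arc}, the
$N$-definable interval $(t_0,b)\ni t$ is a group-interval.
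\end{proof}

\subsection{The embedding theorem}

\begin{proof}[Proof of Theorem \ref{second}]
Let $I_1,\ldots,I_k\sub M$ be the coordinate projections of $G$. By Fact
\ref{classical}(2) each $I_j$ injects definably into $G$, so it is short by
Proposition \ref{curves}. Hence $G\sub I_1\times\cdots\times I_k$ is short.

It remains to inject a group-interval, say a positive one $J=(0,b)$, into a
product of one-dimensional groups. We use the usual construction, as in
\cite[Section 3]{EPR}. If $+$ is total, then $J$ is the set of positive elements
of a definable ordered group, made of two copies of $J$ and a zero.

Otherwise $w+w$ is undefined for some $w\in J$. Every $v\in J$ has a half, namely
the fixed point of the decreasing bijection $x\mapsto v-x$ of $(0,v)$. Let $e$ be
half of half of $w$. Sums of three elements below $e$ are defined, so addition
modulo $e$ makes $H=[0,e)$, with a formal zero adjoined, a one-dimensional
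definable group. Since $r(w)\leq w$, the interval $J$ is covered by at most eight
partial translates of $H$. So $J$ injects definably into $H\times H$.
\end{proof}

\end{document}
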